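# A short proof of Fayers's finiteness theorem for simultaneous core multipartitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers determined exactly when an arbitrary family of moduli and multicharges has only finitely many simultaneous core multipartitions. We give a short proof directly from the definition of a core. Finiteness follows from the triangle inequality for symmetric differences and a covering argument. The infinite families arise as unique minimisers of linear functions of the content. The proof treats zero and positive moduli together, and it gives a finer result: separate criteria for the rows and for the columns to be bounded.

## 1. The theorem

Fix $l\ge1$. A *multipartition* is an $l$-tuple $\lambda=(\lambda^{(1)},\dots,\lambda^{(l)})$ of partitions. Its *nodes* are the triples $(u,v,k)$ with $u\ge 1$ and $1\le v\le\lambda^{(k)}_u$.

A *datum* $(s\,|\,c)$ consists of an integer $s\ge0$, called the *modulus*, and a vector $c\in\mathbb Z^l$. The *$(s\,|\,c)$-content* of $\lambda$ is the multiset of residues $v-u+c_k \pmod s$ of its nodes, where congruence modulo $0$ means equality. We call $\lambda$ an *$(s\,|\,c)$-core* if no other multipartition has the same $(s\,|\,c)$-content. As in [3], when $s=1$ the only core is by convention the empty multipartition.

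Let $\mathcal T$ be any set of data, finite or infinite. Let $\mathcal C_{\mathcal T}$ be the set of multipartitions that are cores for every datum in $\mathcal T$. Let $g=g(\mathcal T)\ge0$ be the generator of the subgroup of $\mathbb Z$ generated by the integers

$$
s\quad\text{and}\quad (c_i-c_j)-(c'_i-c'_j),
\qquad (s\,|\,c),\,(s'\,|\,c')\in\mathcal T,\quad 1\le i,j\le l. \tag{1}
$$

Write $\operatorname{Max}(c)$ and $\operatorname{Min}(c)$ for the sets of indices at which $c$ attains its maximum and its minimum. We say that $\operatorname{Max}$ *varies* if $\operatorname{Max}(c)$ is not the same for all data in $\mathcal T$, and likewise for $\operatorname{Min}$. Fayers's "condition X" says that both vary.

**Theorem A** (Fayers [3, §§3.2–3.3]). *If some modulus in $\mathcal T$ is positive, then $\mathcal C_{\mathcal T}$ is finite if and only if $g=1$. If all moduli are zero, then $\mathcal C_{\mathcal T}$ is finite if and only if $g=1$ and both $\operatorname{Max}$ and $\operatorname{Min}$ vary.*

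We prove the following one-sided refinement.

**Theorem B.** *The row lengths of the multipartitions in $\mathcal C_{\mathcal T}$ are bounded if and only if both of the following hold:*

* *$g=1$;*
* *some modulus is positive, or $\operatorname{Max}$ varies.*

**Theorem B implies Theorem A.** Transposing every component and replacing $c$ by $-c$ negates all residues. So transposition is a bijection from $(s\,|\,c)$-cores to $(s\,|-c)$-cores. Negating every $c$ preserves $g$ and exchanges $\operatorname{Max}$ with $\operatorname{Min}$. Hence Theorem B also holds with "column" and $\operatorname{Min}$ in place of "row" and $\operatorname{Max}$. A set of multipartitions is finite exactly when its row lengths and column lengths are both bounded. ∎

### Previous work and what is new

For $l=1$, Theorem A says that there are finitely many simultaneous core partitions exactly when the moduli have greatest common divisor $1$. Anderson [1] counted these partitions for two coprime moduli. For the finiteness criterion with more moduli, see Keith–Nath [7] and Xiong [8].

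For general $l$, the only earlier proof I know is Fayers's. It uses the weight theory of multipartitions [2], an action of the affine symmetric group, and a sequence of hook-counting lemmas. Jacon and Lecouvey [5] later developed the theory of cores for a single datum in terms of nested abaci.

The contributions here are the shorter proof and the one-sided statement, Theorem B. The whole proof is in Sections 2–4 and relies on no result from the literature. Section 5 lists the ideas taken from earlier work and the parts of the original proof that are no longer needed.

If $\mathcal T$ is empty, then $g=0$ and $\mathcal C_{\mathcal T}$ contains every multipartition. If some modulus is $1$, then $g=1$ and $\mathcal C_{\mathcal T}$ contains only the empty multipartition. Theorem B holds in both cases, so **from now on $\mathcal T$ is nonempty and no modulus equals $1$.**

## 2. Abaci and contents

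We use the standard language of beta-sets (see [6, §2.7]). An *abacus of charge $m$* is a set $X\subseteq\mathbb Z$ which, for all large $N$, contains every integer below $-N$ and exactly $N+m$ other integers. Its elements are *beads*, and the remaining integers are *gaps*.

Listing the beads in decreasing order shows that $\pi\mapsto\{\pi_u-u+m:u\ge1\}$ is a bijection from partitions to abaci of charge $m$. Counting beads in $[-N,\infty)$ gives two facts.

* **(F1)** If $X$ and $Y$ have charges $m$ and $m'$, then $|X\setminus Y|-|Y\setminus X|=m-m'$. In particular, if one contains the other, their symmetric difference has size $|X\,\triangle\,Y|=|m-m'|$.
* **(F2)** In the abacus of $\pi$ of charge $m$, the largest bead is $\pi_1-1+m$, and there are exactly $\pi_1$ gaps below it.

For a multipartition $\lambda$, put $B_k=\{\lambda^{(k)}_u-u:u\ge1\}$. Fix a datum $(s\,|\,c)$ for the rest of this section, and represent $\lambda$ by the abaci $X_k=B_k+c_k$, of charges $c_k$.

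Call $f:\mathbb Z\to\mathbb Z$ *$s$-admissible* if $f(x)-f(x-1)$ depends only on $x$ modulo $s$. Equivalently, $f(x+s)-f(x)$ is constant. Define

$$
W_f(\lambda)=\sum_{\text{nodes }(u,v,k)}\bigl(f(v-u+c_k)-f(v-u+c_k-1)\bigr).
$$

Every integer-valued function of $x$ modulo $s$ has the form $f(x)-f(x-1)$ for an $s$-admissible $f$. So *two multipartitions have the same $(s\,|\,c)$-content if and only if they have the same $W_f$ for every $s$-admissible $f$.*

The sum along row $u$ of component $k$ telescopes to $f(\lambda^{(k)}_u-u+c_k)-f(c_k-u)$. Hence, if $\mu$ is a multipartition with abaci $Y_k$ of charges $c_k$, then

$$
W_f(\mu)-W_f(\lambda)=\sum_{k=1}^l\Bigl(\sum_{y\in Y_k\setminus X_k}f(y)-\sum_{x\in X_k\setminus Y_k}f(x)\Bigr). \tag{2}
$$

In particular, moving a bead from $x$ to a gap $y$ of the same abacus changes $W_f$ by $f(y)-f(x)$.

**Lemma 1.** *Let $\lambda$ be an $(s\,|\,c)$-core. Then*

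1. *$X_k-s\subseteq X_k$ for every $k$;*
2. *$X_j\subseteq X_k$ whenever $c_j\le c_k$.*

*Proof.* (1) This is trivial for $s=0$, so let $s\ge2$. Suppose $x\in X_k$ and $x-s\notin X_k$. Let $y$ be the largest bead of $X_k$ not congruent to $x$ modulo $s$. Move $x$ to $x-s$ and $y$ to $y+s$.

(2) Suppose $x\in X_j\setminus X_k$. By (F1) there is $y\in X_k\setminus X_j$. Move $x$ to $y$ in $X_j$, and move $y$ to $x$ in $X_k$.

In each case the two changes to $W_f$ cancel for every $s$-admissible $f$. We obtain a different multipartition with the same content, a contradiction. ∎

**Lemma 2.** *If $f$ is $s$-admissible and $X_k=\{x:f(x)<c_k\}$ for every $k$, then $\lambda$ is an $(s\,|\,c)$-core.*

*Proof.* In (2), the sets $Y_k\setminus X_k$ and $X_k\setminus Y_k$ have equal size by (F1). We have $f\ge c_k$ on the first and $f<c_k$ on the second. So $W_f(\mu)>W_f(\lambda)$ for every $\mu\ne\lambda$. ∎

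## 3. The conditions of Theorem B are sufficient

Assume both conditions, and let $\lambda$ range over $\mathcal C_{\mathcal T}$.

**Step 1.** *There are a datum $(s\,|\,c)\in\mathcal T$, an index $p\in\operatorname{Max}(c)$ and an integer $a\ge1$ such that $B_p-a\subseteq B_p$ for all $\lambda$.*

If some datum $(s\,|\,c)$ has $s>0$, take $a=s$ and any $p\in\operatorname{Max}(c)$, and apply Lemma 1(1).

Otherwise, there are data $(0\,|\,c)$ and $(0\,|\,c')$ and an index $p\in\operatorname{Max}(c)\setminus\operatorname{Max}(c')$. Choose $j$ with $c'_j>c'_p$. Lemma 1(2), applied to both data, gives

$$
B_p+c'_p-c'_j\ \subseteq\ B_j\ \subseteq\ B_p+c_p-c_j .
$$

So we can take $a=(c_p-c_j)+(c'_j-c'_p)\ge1$.

**Step 2.** *For every $n\in\mathbb Z$, the quantity*

$$
d(n)=\sup_{\lambda\in\mathcal C_{\mathcal T}}\bigl|B_p\,\triangle\,(B_p+n)\bigr|
$$

*is finite.*

The distance $|X\,\triangle\,Y|$ is translation invariant and satisfies the triangle inequality. Hence $d(0)=0$, $d(-n)=d(n)$ and $d(m+n)\le d(m)+d(n)$. Therefore $H=\{n:d(n)<\infty\}$ is a subgroup of $\mathbb Z$.

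Take any two data $(t\,|\,e),(t'\,|\,e')\in\mathcal T$. Lemma 1(1) and (F1) give $d(t)=t$, so $t\in H$. By Lemma 1(2) and (F1), the two translates

$$
B_p+e_p-e_j\qquad\text{and}\qquad B_p+e'_p-e'_j
$$

lie at distances $|e_p-e_j|$ and $|e'_p-e'_j|$ from the same set $B_j$. These distances do not depend on $\lambda$. So $H$ contains $n_j=(e_p-e_j)-(e'_p-e'_j)$ for every $j$, and hence also $n_j-n_i=(e_i-e_j)-(e'_i-e'_j)$.

Thus $H$ contains all the integers (1). Since $g=1$, we have $H=\mathbb Z$.

**Step 3.** *The rows are bounded.*

Let $M=\max B_p$. By Step 1, $B_p$ contains $M,M-a,M-2a,\dots$. So the translates $B_p,\,B_p-1,\dots,B_p-(a-1)$ cover all integers up to $M$. In particular, every gap of $B_p$ below $M$ lies in $(B_p-r)\setminus B_p$ for some $1\le r<a$. By (F2),

$$
\lambda^{(p)}_1\le d(1)+\dots+d(a-1).
$$

Since $p\in\operatorname{Max}(c)$, Lemma 1(2) gives $B_k+c_k\subseteq B_p+c_p$ for every $k$. Comparing largest beads, we get

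$$
\lambda^{(k)}_1\le c_p-c_k+d(1)+\dots+d(a-1). \tag{3}
$$

The right side does not depend on $\lambda$, and it is finite by Step 2. ∎

## 4. The conditions of Theorem B are necessary

If $g=0$, then all moduli are zero and any two of the vectors $c$ differ by a constant vector, so $\operatorname{Max}$ does not vary. Hence, if either condition fails, one of the two cases below applies. In each case, for every $n\ge1$, we construct $\lambda\in\mathcal C_{\mathcal T}$ with a row of length at least $n$.

**Case 1: all moduli are zero, and $\operatorname{Max}(c)$ is the same set $K$ for all data.** Let $\lambda^{(k)}=(n)$ for $k\in K$, and let the other components be empty.

Given $(0\,|\,c)\in\mathcal T$, put $m=\max_k c_k$. Let $f$ be the permutation of $\mathbb Z$ that exchanges $m-1$ and $m-1+n$ and fixes everything else. Then

$$
\{x:f(x)<c_k\}=
\begin{cases}
\mathbb Z_{<m-1}\cup\{m-1+n\}&(k\in K),\\
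\mathbb Z_{<c_k}&(k\notin K).
\end{cases}
$$

In both cases this set is $B_k+c_k$. Every function is $0$-admissible, so $\lambda$ is a $(0\,|\,c)$-core by Lemma 2. Hence $\lambda\in\mathcal C_{\mathcal T}$.

**Case 2: $g\ge2$.** Fix $(s\,|\,c)\in\mathcal T$, and define a $g$-admissible function by

$$
f(x)=
\begin{cases}
x-ng&\text{if }x\equiv0\pmod g,\\
x+ng&\text{if }x\equiv1\pmod g,\\
x&\text{otherwise.}
\end{cases}
$$

The set $X_k=\{x:f(x)<c_k\}$ is obtained from $\mathbb Z_{<c_k}$ by adding $n$ beads congruent to $0$ and removing $n$ beads congruent to $1$. So it is an abacus of charge $c_k$, and its largest bead is at least $c_k+n-1$. The multipartition $\lambda$ with these abaci has $\lambda^{(k)}_1\ge n$ by (F2), and it is a $(g\,|\,c)$-core by Lemma 2.

Now take any $(s'\,|\,c')\in\mathcal T$. By the definition of $g$, it divides $s'$, and the class of $c'_k-c_k$ modulo $g$ does not depend on $k$. So the $(s'\,|\,c')$-content of a multipartition determines its $(g\,|\,c)$-content. Therefore $\lambda$ is also an $(s'\,|\,c')$-core, and $\lambda\in\mathcal C_{\mathcal T}$. ∎

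This completes the proofs of Theorems B and A.

**Example.** Rows can be bounded while columns are not. For $\mathcal T=\{(0\,|\,1,1,0),(0\,|\,2,1,0)\}$, we have $g=1$, and $\operatorname{Max}$ varies but $\operatorname{Min}$ does not. Step 1 applies with $c=(1,1,0)$, $p=2$ and $a=1$. The bound (3) and the transpose of Case 1 then give
$$\mathcal C_{\mathcal T}=\{(\varnothing,\varnothing,(1^n)):n\ge0\}.$$

## 5. Credits and comparison with the original proof

Several ingredients above come from earlier work.

* The statement of Lemma 1 is part of the known abacus description of cores ([3, §2.4], [5]). Exchanging beads between components is a technique of [2].
* Step 1, the comparison with a maximal component at the end of Step 3, and the one-row family of Case 1 appear in [3, §3.2].
* Fayers bounds the number of hooks of length $|n_j|$ when $n_j\ne0$. Step 2 puts this estimate in a form that is preserved by addition and subtraction. The subadditivity it uses is a standard fact about almost invariant sets under a group action.
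* The cores of Case 2 belong to the affine symmetric group orbit studied in [3, §2.5]. Lemma 2 is a version of the principle in discrete tomography that additive sets are determined by their projections [4].

The table shows which parts of the original proof are removed.

| Task | In [3] | Here |
|---|---|---|
| Relating cores to abaci | Littlewood's theorem, the weight theory of [2], and a reduction to bipartitions | The identity (2) and two bead moves |
| Using $g=1$ | Hook estimates split by sign, then a Frobenius-number argument on disjoint intervals to bound the number of removable nodes | $H$ is a subgroup of $\mathbb Z$ |
| Bounding the components | Finiteness of the set of $a$-cores with boundedly many removable nodes | $a$ translates of $B_p$ cover a half-line |
| Positive moduli | Each datum is replaced by infinitely many data of modulus zero, and the hypotheses are checked again | Take $a=s$ in Step 1 |
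| Infinitely many cores when $g\ne1$ | A transitive Coxeter group action, its stabiliser, and the infinite index of a parabolic subgroup | Lemma 2 with an explicit $f$ |
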